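\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\V}{\mathbb V}
\newcommand{\B}{\mathbb B}
\newcommand{\q}{\mathbf q}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\ev}{\mathrm{cap}}
\newcommand{\coev}{\mathrm{cup}}

\title[Decomposition matrices over arbitrary fields]{Decomposition matrices of Birman-Murakami-Wenzl algebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the decomposition numbers of the Birman-Murakami-Wenzl algebras at every root of unity and over every field. In characteristic $p\ne2$ they are values of antispherical $p$-Kazhdan-Lusztig polynomials. In characteristic $2$ this formula is false, and its multiplicative analogue holds instead.
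\end{abstract}
\maketitle

\section{Introduction}

The dimensions of the simple modules of a cellular algebra can be read off from its decomposition matrix. We compute this matrix for the Birman-Murakami-Wenzl algebras at roots of unity, with no condition on the order of the root or on the field.

Let $\mathscr B_r(\varrho,q)$ be the algebra of \cite{BW,Mu} over a field $\kappa$ of characteristic $p\ge0$, and let $e$ be the order of $q^2$. For $\varrho\notin\pm q^{\Z}$, Rui and Si \cite{RSi} reduced the problem to Hecke algebras of symmetric groups, which are treated in \cite{Ar} for $p=0$ and in \cite{EL} for $p>0$. For $\kappa=\mathbb C$ and $e=\infty$, see \cite{Xu}. The difficult case is $\varrho\in\pm q^{\Z}$ and $e<\infty$. Here Rui and Song \cite{RS}, building on Hu \cite{Hu}, identified the decomposition numbers with Weyl multiplicities in tilting modules for orthogonal and symplectic quantum groups. They evaluated these for $\kappa=\mathbb C$ and $e\ge29$ by Soergel's character formula \cite{So}. That formula rests on the Kazhdan-Lusztig equivalence, whose known range depends on the type and is wider in types $A$ and $D$; see \cite{Ta,CF}. It does not apply when $p>0$. Riche and Williamson \cite{RW} computed the tilting characters of algebraic groups, which is the case $q=1$. Recently Gao, Rui and Song \cite{GRS} obtained gradings on certain cyclotomic Brauer algebras over $\mathbb C$. We know of no earlier formula for $\mathscr B_r(\varrho,q)$ in the difficult case when $p>0$.

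Our purpose is to remove both restrictions in \cite{RS}. We attach to the parameters an affine Weyl group $W$, and to each partition $\lambda$ an element $w_\lambda\in W$. For every $e\ge2$ and every $p\ne2$, Theorem~\ref{main} says that the multiplicity of a simple module in a cell module is
\begin{equation}\label{intro}
[C(\mu):D(\lambda)]={}^pn_{w_\mu,w_\lambda}(1)
\end{equation}
if $\lambda$ and $\mu$ are linked, and is zero otherwise. Here ${}^pn_{y,w}$ is the antispherical $p$-Kazhdan-Lusztig polynomial, which is the ordinary one when $p=0$. The hypothesis $p\ne2$ is necessary: Proposition~\ref{counter} shows that \eqref{intro} fails for $p=2$, $e=3$ and $r=4$. We deduce \eqref{intro} from a formula in terms of multiplicative Soergel bimodules, and that formula holds for all $p$, including $2$.

The Kazhdan-Lusztig equivalence is not used. We compare tensor space with Soergel bimodules through Whittaker coinvariants, defined by Sevostyanov's twisted character \cite{Se}. Comparisons of this kind go back to \cite{Ba,BF}. The closest ones are due to Bezrukavnikov and Riche \cite{BR} for algebraic groups and to Vu \cite{Vu} for complex quantum groups. The multiplicative bimodules are completions of the $K$-theory Soergel bimodules studied in \cite{EE}, and their connection with quantum groups is suggested by the quantum Satake correspondence \cite{CK,ET}. The main new step is the lattice construction \eqref{Phi}. It makes endomorphisms of a Soergel bimodule act on integral tensor space, even when there is no regular weight.

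The paper is arranged as follows. Section~2 develops the required Soergel bimodules. Section~3 shows that the Whittaker functor turns tensoring with the natural representation into tensoring with an explicit bimodule. Section~4 proves the main theorem, gives the counterexample, and ends with the remaining parameters.

\section{Multiplicative Soergel bimodules}

Throughout, $2\le e<\infty$ and $\varrho\in\pm q^\Z$. We use the presentation of $\mathscr B_r(\varrho,q)$ in \cite[Definition~2.6]{RS}. Its generators are $T_i,E_i$ $(1\le i<r)$, and $T_i-T_i^{-1}=(q-q^{-1})(1-E_i)$. As the algebra is cellular, we may take $\kappa$ algebraically closed. The isomorphism $\mathscr B_r(\varrho,q)\cong\mathscr B_r(-\varrho,-q)$ given by $T_i\mapsto-T_i$ respects cell modules, so we may assume $q^e=1$ when $e$ is odd. When $e$ is even, $p\ne2$ and $q^e=-1$. Hence we can fix $n>\max(r,2)$ such that one of the following holds:
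\begin{enumerate}
\item[(C)] $\varrho=-q^{2n+1}$; put $\mathfrak g=\mathfrak{sp}_{2n}$ and $\rho=(n,\dots,2,1)$;
\item[(B)] $p\ne2$ and $\varrho=q^{2n}$; put $\mathfrak g=\mathfrak{so}_{2n+1}$ and $\rho=(n-\frac12,\dots,\frac12)$.
\end{enumerate}
Let $\epsilon_1,\dots,\epsilon_n$ be the orthonormal basis of $\Z^n$, let $\alpha_1,\dots,\alpha_n$ be the usual simple roots, and let $W_0$ be the group of signed permutations. Dominant weights will always lie in $\Z^n$, so they are partitions. Put $\mathcal P=\rho+\Z^n$.

Set $e'=e/2$ if $e/2\in\rho_n+\Z$, and $e'=e$ otherwise. Let $W$ be the group generated by the reflections in the hyperplanes
\[
a_i\pm a_j=me\quad(i\neq j),\qquad a_i=me'\qquad(m\in\Z).
\]
It is an affine Weyl group of type $\widetilde C_n$ or $\widetilde B_n$, and it preserves $\mathcal P$. Its simple reflections are those in the walls of the closed dominant alcove $\mathcal C$ containing $0$. Let ${}^0W$ be the set of shortest representatives of $W_0\backslash W$. For a dominant weight $\lambda$, let $w_\lambda\in{}^0W$ be the longest element with $\lambda+\rho\in w_\lambda\mathcal C$.

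For $b\in\mathcal P$ we have $2b_i\in e\Z$ if and only if $b_i\in e'\Z$. So taking linear parts identifies the stabilizer $W_b$ with the stabilizer of $(q^{2b_1},\dots,q^{2b_n})$ in $W_0$. We also note that
\begin{equation}\label{hull}
\text{if $y\le w$ and $b\in\mathcal C$, then $yb$ lies in the convex hull of $W_0wb$.}
\end{equation}
Indeed, if $t$ is a reflection with $tw<w$, its hyperplane weakly separates $0$ from $wb$. Then $twb$ lies between $wb$ and the image of $wb$ under the linear part of $t$. In particular $\|yb\|\le\|wb\|$, with equality only if $yb\in W_0wb$.

Let $A=\kappa[[\hbar]]$, with fraction field $\K$, and put $\q^{1/2}=q^{1/2}(1+\hbar)$. Thus $\q$ is not a root of unity. Let
\[
R=A[[z_1-1,\dots,z_n-1]],\qquad \mathfrak z=(z_1-1,\dots,z_n-1),
\]
and let $Q$ be the fraction field of $R$. An element $a\mapsto u(a)+\nu$ of $W$, with $u\in W_0$ and $\nu\in e\Z^n$, acts on points by $z\mapsto\q^{2\nu}u(z)$. This defines a faithful action on $R$. For a reflection $t$, the elements $g-t(g)$ generate a principal ideal $(\delta_t)$, where $\delta_t$ is $z_iz_j^{\pm1}-\q^{2me}$ or $z_i^2-\q^{4me'}$. The $\delta_t$ are pairwise coprime and prime to $\hbar$. Moreover $\delta_t\in\mathfrak z$ exactly when $t\in W_0$.

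All bimodules are $A$-central. We often use the following fact.
\begin{enumerate}
\item[$(*)$] Let $R'\subset R''$ be complete local rings with the same residue field, with $R''$ free of finite rank over $R'$. Extending scalars on one side of a finitely generated bimodule tensors its endomorphism ring with $R''$. Hence it preserves indecomposability, and every summand of an extended bimodule is extended.
\end{enumerate}

Let $R_w$ be $R$ with its right action twisted by $w$. For a simple reflection $s$, the ring $R$ is a Frobenius extension of $R^s$ of rank two, and
\[
B_s=R\otimes_{R^s}R=\{(g,h)\in R_1\oplus R_s\mid g\equiv h \bmod\delta_s\}.
\]
Tensor products of the $B_s$ are called Bott-Samelson bimodules. Let $\mathcal S$ be the Krull-Schmidt category of direct sums of their summands.

For $M\in\mathcal S$ we have $Q\otimes_RM=\bigoplus_wM^w$, where $M^w$ is a sum of $h_w(M)$ copies of $Q\otimes R_w$. The support of $M$ is the set of $w$ with $M^w\neq0$. For $I\subset W$ put $M_I=M\cap\bigoplus_{w\in I}M^w$. The proof of the next lemma adapts the method of Fiebig \cite{Fi}.

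\begin{lemma}\label{class}
The Bott-Samelson bimodule of a reduced expression of $w$ has a unique indecomposable summand $B_w$ with $w$ in its support. It depends only on $w$, and every indecomposable object of $\mathcal S$ is some $B_w$. For $M\in\mathcal S$, the left module $M/M_{\{1\}}$ is free.
\end{lemma}

\begin{proof}
Consider bimodules $M$, finitely generated and torsion-free on the left, with a decomposition of $Q\otimes M$ as above. Call $M$ \emph{flagged} if two conditions hold.
\begin{enumerate}
\item[(a)] For each prime $\mathfrak p$ of height one, $M_{\mathfrak p}$ is a direct sum of pieces supported on single elements or on pairs $\{w,tw\}$ with $\delta_t\in\mathfrak p$.
\item[(b)] For some total order $\preceq$ refining the Bruhat order, all the quotients $M_{[w]}=M_{\preceq w}/M_{\prec w}$ are free.
\end{enumerate}
The submodule $M_{[w]}\subset M^w$ is then independent of the order. To see this, interchange two incomparable elements $x,y$ that are adjacent in the support. The corresponding subquotient of $M$ is free. By (a) it splits into its $x$- and $y$-parts at every prime of height one, so it splits over $R$.

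Suppose $M$ is flagged. We claim that $M\otimes B_s$ is flagged. Let $M'$ be a piece in (a), with $w$ in its support. If $\delta_{wsw^{-1}}\in\mathfrak p$, then $M'\otimes B_s$ is supported on $\{w,ws\}$. Otherwise $\delta_s$ acts invertibly on the right of $M'$, and $M'\otimes B_s=M'\oplus(M'\otimes R_s)$. This proves (a).

For (b), choose an order in which all pairs $y<ys$ are adjacent. For $s$-stable $I$ we have $(M\otimes B_s)_I=M_I\otimes B_s$. Let $E$ be the subquotient of $M$ belonging to $\{y,ys\}$. It is an extension of $M_{[ys]}$ by $M_{[y]}$, and $R^s$ acts on its right through $y$. So the corresponding subquotient of $M\otimes B_s$ is $E\otimes_R(R_y\otimes B_s)$, where $E$ is regarded only as a left module. Thus $(M\otimes B_s)_{[y]}$ and $(M\otimes B_s)_{[ys]}$ are naturally isomorphic to $E$. This proves the claim. Consequently all objects of $\mathcal S$ are flagged, which gives the last assertion.

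Call a short exact sequence of flagged bimodules admissible if it is exact on every $M_{[w]}$. By the last paragraph $-\otimes B_s$ preserves admissible sequences. This functor is self-adjoint, and $\Hom(R,M)=M_{[1]}$. So the objects of $\mathcal S$ are projective relative to admissible sequences.

A reduced Bott-Samelson bimodule for $w$ is supported on $\{y\le w\}$ and has $h_w=1$. Let $B$ be its indecomposable summand with $h_w(B)=1$. Let $M\in\mathcal S$ be any indecomposable object whose support has $w$ as a maximal element. Both $B\to R_w$ and $M\to M_{[w]}\to R_w$ are admissible surjections. They lift to maps $B\to M\to B$ whose composite induces the identity of $R_w$. Since $\End(B)$ is local, the composite is invertible. Hence $M\cong B$.
\end{proof}

For $p\ne2$, let $W$ act on $\kappa^n$ through $W_0$. This is a realization coming from a root system. The choice of root lengths is immaterial, since $2$ is invertible. Let ${}^ph_{y,w}$ be the coefficients of its $p$-canonical basis \cite{JW}. For $y,w\in{}^0W$ the antispherical polynomials are
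\begin{equation}\label{asph}
{}^pn_{y,w}=\sum_{u\in W_0}(-v)^{\ell(u)}\,{}^ph_{uy,w}.
\end{equation}

\begin{lemma}\label{pcan}
If $p\ne2$, then $h_y(B_w)={}^ph_{y,w}(1)$.
\end{lemma}

\begin{proof}
Abe \cite{Ab1,Ab2} realizes the Hecke category as a category of graded bimodules $M$ equipped with a generic decomposition $\bigoplus_{w\in W}M^w$, which morphisms must preserve. In it, the indecomposable object indexed by $w$ has rank ${}^ph_{y,w}(1)$ at $y$.

The ring $R/\hbar$ is the power series ring in the elements $z_i-z_i^{-1}$, and $W$ acts on these by signed permutations. So for a Bott-Samelson bimodule $M$, the reduction $M/\hbar$ is the completion of the corresponding graded bimodule. Abe's decomposition is the reduction of the decomposition of $M_{(\hbar)}$ in (a) above.

By Lemma~\ref{class}, $M_{\{1\}}/\hbar$ is a direct summand of the left module $M/\hbar$, of rank $h_1(M)$. It therefore equals $(M/\hbar)_{\{1\}}$. By adjunction, $\End(M)/\hbar$ is the completion of the graded endomorphism ring in Abe's category. Idempotents lift, and a graded indecomposable object has a local completed endomorphism ring. So the decompositions of $M$ in the two categories correspond.
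\end{proof}

Let $Z=A[x_1^{\pm1},\dots,x_n^{\pm1}]^{W_0}$. For $a\in\mathcal P$, define $c_a:Z\to R$ by $x_i\mapsto\q^{2a_i}z_i^{-1}$. These maps are pairwise distinct, and $c_{wa}=w\circ c_a$. The map $c_b$ identifies $R^b:=R^{W_b}$ with a completion of $Z$. Let $R_a$ be the $(R,Z)$-bimodule $R$ on which $Z$ acts through $c_a$.

A \emph{lattice} is an $(R,Z)$-bimodule $\Lambda$, free of finite rank over $R$, such that $Q\otimes\Lambda$ is a sum of bimodules $Q\otimes R_a$. Write $m_a(\Lambda)$ for the multiplicities. For dominant $\mu$ put
\[
\alt_\mu(\Lambda)=\sum_{u\in W_0}(-1)^{\ell(u)}m_{u(\mu+\rho)}(\Lambda).
\]
For $M\in\mathcal S$ and $b\in\mathcal C\cap\mathcal P$, restriction along $c_b$ gives a lattice $M|_b$. Let $\mathcal S_Z$ be the category of direct sums of summands of these lattices.

Let $\eta$ run over the weights of the natural representation of $\mathfrak g$. They are the $\pm\epsilon_i$, together with $0$ in case (B). Put
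\[
d_\eta=\q^{-(\eta,\eta)}x^{-\eta},\qquad P(X)=\prod_\eta(X-d_\eta),\qquad \B=Z[X]/(P).
\]
We make $\B$ a $Z$-bimodule by letting $g\in Z$ act on the right as the element with value $g(\q^{2\eta}x)$ at $X=d_\eta$. This element exists. In case (C), $\B$ is the ring of invariants of the stabilizer of $\epsilon_1$. In case (B) one must also check that the values at $\eta=0$ and $\eta=\epsilon_1$ agree when $x_1=\q^{-1}$, which holds because $g$ is invariant under $x_1\mapsto x_1^{-1}$.

We abbreviate $\Lambda\otimes_Z\B$ to $\Lambda\B$. Then $m_a(\Lambda\B)=\sum_\eta m_{a-\eta}(\Lambda)$.

\begin{lemma}\label{sing}
\begin{enumerate}
\item Let $S$ be an indecomposable summand of $M|_b$, with $M\in\mathcal S$. There is a $w$, longest in $wW_b$, such that $m_{yb}(S)=h_y(B_w)$ for all $y\in W$.
\item If $\Lambda\in\mathcal S_Z$, then $\Lambda\B\in\mathcal S_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
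We first show that $R\otimes_{R^b}R\in\mathcal S$. In the coordinates $\q^{2b_i}z_i^{-1}$, the group $W_b$ acts as the Weyl group of a product of general linear and symplectic groups. Let $s_1\cdots s_l$ be a reduced expression of its longest element, and let $\partial_s$ be the multiplicative Demazure operators. Then $\partial=\partial_{s_1}\cdots\partial_{s_l}:R\to R^b$ is a Frobenius form \cite[Proposition~1.6]{KL}. Consider
\[
R\otimes_{R^b}R\longrightarrow B_{s_1}\otimes\cdots\otimes B_{s_l}\longrightarrow\End_{R^b}(R).
\]
The first map sends $1\otimes1$ to $1\otimes\cdots\otimes1$, and the second sends $g_0\otimes\cdots\otimes g_l$ to $g_0\partial_{s_1}g_1\cdots\partial_{s_l}g_l$. The composite is $g\otimes h\mapsto g\partial h$, which is an isomorphism. This proves the claim.

(1) By $(*)$, $S\otimes_{R^b}R$ is an indecomposable summand of $M\otimes_{R^b}R\in\mathcal S$. So it is some $B_w$, and $h_y(B_w)=m_{yb}(S)$. The support of $B_w$ is stable under $W_b$ on the right, so $w$ is longest in its coset.

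(2) We may take $\Lambda=M|_b$. Split $R^b\otimes_Z\B=R^b[X]/(P)$ according to the residues of the $d_\eta$. Two nonzero weights give the same residue exactly when they are conjugate under $W_b$. In each orbit choose $\eta$ such that the segment from $b$ to $b+\eta$ starts inside $\mathcal C$, and let $H\subset W_b$ be its stabilizer. Then $b+\eta\in\mathcal C$, except in case (B) with $b_n=\frac12$ and $\eta=-\epsilon_n$. The exceptional orbit is the only one whose residue is that of $d_0=1$.

A non-exceptional orbit contributes $R^b[d_\eta]=R^H$, with $Z$ acting through $c_{b+\eta}$. Since $R$ is free over $R^H$, the lattice $M\otimes_{R^b}R^H$ is a summand of $(M\otimes_{R^b}R)|_{b+\eta}$. If the weight $0$ is alone in its residue class, it contributes $M|_b$.

Finally, suppose the exceptional orbit occurs and has $k$ elements. Let $s$ be the reflection in $a_n=0$, and put $y=z_n-1$. This is a unit multiple of $\delta_s$, because $p\ne2$. We have $d_\eta=z_n^{-1}$ and $R^H=\bigoplus_{j<k}R^by^j$. The factor belonging to this orbit and to the weight $0$ is
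\[
B'=\{(g,h)\in R^b\times R^H\mid g\equiv h\bmod y\},
\]
with $Z$ acting through $(c_b,c_{sb})$. It is a summand of the $(R^b,Z)$-bimodule $D=\{(g,h)\in R^H\times R^H\mid g\equiv h\bmod y\}$. A complement is $\bigoplus_{0<j<k}R^b(y^j,0)$. In turn $B_s|_b$ is a direct sum of copies of $D$. So $M\otimes_{R^b}B'$ is a summand of $(M\otimes_{R^b}B_s)|_b$.
\end{proof}

The next argument is a form of the parabolic localization of \cite{LW}.

\begin{lemma}\label{split}
Let $S\in\mathcal S_Z$, let $\mu$ be dominant, and put $k=\alt_\mu(S)$. Then $k\ge0$, and there are bimodule maps $R_{\mu+\rho}^{\oplus k}\to S\to R_{\mu+\rho}^{\oplus k}$ whose composite has determinant outside $\mathfrak z$.
\end{lemma}

\begin{proof}
Let $\hat R$ be the completion of the localization $R_{\mathfrak z}$. Call a bimodule \emph{induced} if it is extended on the left from $\hat R^t$, for a simple reflection $t\in W_0$. Let $w\in{}^0W$ and let $s$ be simple. If $ws\in{}^0W$, then $w(\delta_s)\notin\mathfrak z$, so $\hat R_w\otimes B_s=\hat R_w\oplus\hat R_{ws}$. Otherwise $ws=tw$ for a simple $t\in W_0$, and $\hat R_w\otimes B_s$ is induced.

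It follows that $\hat R\otimes M$, for a Bott-Samelson bimodule $M$, is a direct sum of induced bimodules and of bimodules $\hat R_w$ with $w\in{}^0W$. Restrict along $c_b$, and apply $(*)$ and the Krull-Schmidt theorem. We find that $\hat R\otimes S$ is a direct sum of induced bimodules and of bimodules $\hat R_a$ with $a$ in the closed dominant chamber.

An induced bimodule satisfies $m_{ta}=m_a$, so it contributes nothing to $\alt_\mu$. Hence $\hat R_{\mu+\rho}$ occurs exactly $k$ times. Since $\Hom$ commutes with the flat extension $R\to\hat R$, the inclusion and projection can be matched modulo $\mathfrak z$ by maps over $R_{\mathfrak z}$. Now clear denominators.
\end{proof}

\section{A Whittaker functor on tensor space}

In this section we show that $\B$ describes tensoring with the natural representation, integrally. From now on we adjoin the square roots $z_i^{1/2}\equiv1$ to $R$ and to $\mathfrak z$, extend all lattices, and keep the notation. This changes nothing unless $p=2$. By $(*)$, Lemmas~\ref{sing} and~\ref{split} continue to apply to the extended lattices.

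Let $U$ be the quantum group of $\mathfrak g$ over $\K$, with generators $e_i,f_i$ and $K_\gamma$ $(\gamma\in\Z^n)$ and the conventions of \cite{Lu}. Thus $K_\gamma$ acts on weight $\nu$ by $\q^{(\gamma,\nu)}$, and
\[
\Delta(e_i)=e_i\otimes1+K_{\alpha_i}\otimes e_i,\qquad\Delta(f_i)=f_i\otimes K_{-\alpha_i}+1\otimes f_i.
\]
Put $\q_i=\q^{(\alpha_i,\alpha_i)/2}$ and $F_i=(\q_i-\q_i^{-1})f_i$. As $\q$ is not a root of unity, finite-dimensional weight modules are semisimple, and the simple modules $L(\mu)$ have Weyl's character \cite{APW}. Let $U_A$ be Lusztig's integral form.

Let $V$ be the natural module, of dimension $N$. Its lattice $V_A$ has a basis $v_1,\dots,v_N$ with weights $\eta_1=\epsilon_1>\dots>\eta_N=-\epsilon_1$. Write $d_k=d_{\eta_k}$. Let $\check R$ be the braiding of $V\otimes V$, and let $\ev$ and $\coev$ give the self-duality of $V_A$, with $\ev(v_1\otimes v_N)=1$. On $V^{\otimes r}$ the generator $T_i$ acts by $\check R^{-1}$, and $E_i$ by a unit multiple of $\coev\circ\ev$, in positions $i,i+1$.

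For $a\in\mathcal P$, let $\M(a)$ be the Verma module over $Q$ on whose generator $m$ the element $K_{\epsilon_i}$ acts by $\xi_i=\q^{a_i-\rho_i}z_i^{-1/2}$. We grade it by $\Z^n$, with $m$ in weight $a-\rho$. Put $x_i=\q^{2\rho_i}\xi_i^2$, in agreement with $c_a$. The $\M(a)$ are simple and pairwise non-isomorphic, and $\M(a)\otimes V\cong\bigoplus_\eta\M(a+\eta)$. Let $\mathcal O$ be the category of their finite direct sums. We let $Z$ act on $\M(a)$ through $c_a$.

Let $\Theta\in U^-\widehat\otimes U^+$ be the quasi-$R$-matrix, and put $\Pi(y\otimes v_k)=K_{-\eta_k}y\otimes v_k$. On $\N\otimes V$ we have the normalized double braiding
\begin{equation}\label{X}
X=\q^{-(\epsilon_1,\epsilon_1+2\rho)}\,\Theta\,\Pi\,\Theta^{21}\,\Pi .
\end{equation}
It acts on $\M(a+\eta)\subset\M(a)\otimes V$ by $d_\eta$. On $\N\otimes V^{\otimes s}$, let $X_j$ be the operator $X$ of $(\N\otimes V^{\otimes j-1})\otimes V$. The $X_j$ commute, and
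\begin{equation}\label{rel}
X_2=\check RX_1\check R,\qquad\ev\,X_1X_2=\ev,\qquad X_1X_2\,\coev=\coev.
\end{equation}
The first relation is the hexagon axiom. The other two follow from the eigenvalues.

Put $L_i=K_{-(\alpha_i,\epsilon_i)\epsilon_i}$, and define
\[
\V(\N)=\N\Big/\sum_i(F_i-L_i)\N .
\]
Write $[y]$ for the class of $y$. In $\V(\N\otimes V^{\otimes s})$ we have
\begin{equation}\label{move}
[F_iy\otimes K_{-\alpha_i}t]=[L_iy\otimes L_it]-[y\otimes F_it].
\end{equation}
The elements $L_i$ and $K_{-\alpha_i}$ act alike on $v_1$ and on $v_N$. So there are natural maps $\iota:\V(\N)\to\V(\N\otimes V)$ and $\pi:\V(\N\otimes V)\to\V(\N)$, given by
\[
\iota[y]=[y\otimes v_N],\qquad\pi[y\otimes v_k]=\delta_{k,1}[y].
\]

For $\beta=\sum\beta_i\alpha_i$, put $L^\beta=\prod L_i^{\beta_i}$ and $e^{(\beta)}=e_1^{(\beta_1)}\cdots e_n^{(\beta_n)}$. Identify $U^-$ and $U^+$ with Lusztig's algebra $\mathbf f$, and let $\mathsf U^-\subset U^-$ be the lattice dual to $U_A^+$ under its bilinear form. By \cite[4.1.2 and 24.1.6]{Lu}, the components of $\Theta$ lie in $\mathsf U^-\otimes U^+_A$, and $\mathsf U^-\subset U_A^-$. Since $U_A^+$ is an algebra, the coproduct of $\mathsf U^-$ has coefficients in $\mathsf U^-$, up to the elements $K_\gamma$.

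\begin{lemma}\label{char}
\begin{enumerate}
\item For $u\in U^-$ of weight $-\beta$ we have $[uy]=c\,(u,e^{(\beta)})[L^\beta y]$, where $c\in A^\times$ depends only on $\beta$. For every Verma module, $\V$ is one-dimensional with basis $[m]$.
\item The $R$-span $Y_s$ of the classes $[m\otimes t]$, $t\in V_A^{\otimes s}$, is stable under $X_s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $L_iF_j=\q^{(\alpha_i,\alpha_j)}F_jL_i$ for $j<i$, and $L_iF_j=F_jL_i$ for $j>i$. Hence $[F_{i_1}\cdots F_{i_k}y]$ equals $[L^\beta y]$, times a unit depending only on $\beta$, times
\[
\prod_{a<b,\ i_a>i_b}\q^{(\alpha_{i_a},\alpha_{i_b})}.
\]
The recursion of \cite[1.2.13]{Lu} gives the same product for $(F_{i_1}\cdots F_{i_k},e^{(\beta)})$, again up to a unit depending only on $\beta$. This proves the formula. Its right side is linear in $u\in U^-$, so it defines a nonzero functional on $\V$ of a Verma module.

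(2) Let $u\in\mathsf U^-$ have weight $-\beta$. By (1), $[u(m\otimes t)]\in Y_s$. Expanding the coproduct and using induction on $\beta$ gives $[um\otimes t]\in Y_s$. By \eqref{X}, $Y_s$ is stable under $X_1$. It is clearly stable under the braidings of $V_A^{\otimes s}$. Now use \eqref{rel}.
\end{proof}

So $\V$ is an equivalence from $\mathcal O$ to the category of finite direct sums of the bimodules $Q\otimes R_a$. We regard each lattice as lying in $\V(\N)$ for some $\N\in\mathcal O$, and we identify $R_a$ with $R[m]$.

\begin{lemma}\label{G}
On $\V(\M(a))$, the polynomial $G(u)=P(u)\,\pi(u-X)^{-1}\iota$ equals $cu^{n-1}$ in case {\rm(C)} and $cu^{n-1}(u+\q^{-1})$ in case {\rm(B)}. Here $c\in A^\times$ is independent of $a$.
\end{lemma}

\begin{proof}
Treat the $\xi_i$ as variables. The module $\M\otimes V$ is free over $U^-$ on the vectors $m\otimes v_k$. So the classes $y_k=[m\otimes v_k]$ form a basis of $\V(\M\otimes V)$.

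By \eqref{X}, $X(m\otimes v_l)$ is a constant multiple of $d_l\,\Theta(m\otimes v_l)$. Remove the $F_i$ by means of \eqref{move}. Each use of the first term on the right raises the weight by $\alpha_i$ and contributes a constant multiple of $L_i(\xi)$. Thus the matrix of $X$ is upper triangular, with
\begin{equation}\label{entries}
X_{ll}=d_l,\qquad X_{kl}\in\K\cdot L^{\eta_k-\eta_l}(\xi)\,d_l .
\end{equation}
Expanding the $(1,N)$ entry of the resolvent gives
\begin{equation}\label{chains}
G(u)=\sum_{1=k_0<\dots<k_j=N}X_{k_0k_1}\cdots X_{k_{j-1}k_j}\prod_{k\notin\{k_0,\dots,k_j\}}(u-d_k).
\end{equation}
Now $L^{2\epsilon_1}(\xi)\,d_N$ is a constant multiple of $(x_2\cdots x_n)^{-1}$. Hence
\[
G(u)=(x_2\cdots x_n)^{-1}\sum_{J}c_J\prod_{k\in J}d_k\prod_{k\notin J}(u-d_k),\qquad c_J\in\K,
\]
where $J$ runs over the subsets of $\{2,\dots,N-1\}$ and $1<k<N$. In particular $G$ does not involve $x_1$.

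For dominant $\lambda$, the embedding of the ordinary Verma module of highest weight $s_i\cdot\lambda$ into that of highest weight $\lambda$ induces an isomorphism on $\V$. By naturality and Zariski density, $G$ is $W_0$-invariant. So it involves none of the $x_i$. A term free of $x_i$, for $i\geq2$, must take $u$ from the factor indexed by $\epsilon_i$ and $d_{-\epsilon_i}$ from the factor indexed by $-\epsilon_i$. Therefore $G(u)/u^{n-1}$ is constant in case (C), and has degree at most one in case (B).

We next compute the diagonal blocks of $X$. Write $\doteq$ for equality up to a unit of $A$ and a monomial in the $\xi_i$. Let $v_k,\dots,v_{k+h}$ be an $\alpha_i$-string, normalized so that $f_iv_{k+j}=[j+1]_{\q_i}v_{k+j+1}$ and $e_iv_{k+j}=[h-j+1]_{\q_i}v_{k+j-1}$. Then $h=1$, except that $h=2$ for $i=n$ in case (B). Let $\tau$ be the eigenvalue of $K_{\alpha_i}$ on $m$. The following vector is killed by $e_i$:
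\begin{align*}
\Psi&=m\otimes v_{k+1}-\frac{\tau^2}{\tau^2-1}F_im\otimes v_k&&(h=1),\\
\Psi&=m\otimes v_{k+2}-\frac{\tau^2}{\tau^2-1}F_im\otimes v_{k+1}+\frac{\q^{-1/2}\tau^4}{(\tau^2-1)(\tau^2-\q)}F_i^2m\otimes v_k&&(h=2).
\end{align*}
It is singular modulo the submodule generated by the $m\otimes v_l$ with $l<k$. So $[\Psi]=\sum_{j=0}^h\psi_jy_{k+j}$ is an eigenvector of the diagonal block, with eigenvalue $d_{k+h}$.

For $h=1$, formula \eqref{move} gives
\[
\psi_0\doteq\frac1{\tau^2-1},\qquad\psi_1=\frac{\q_i^2\tau^2-1}{\tau^2-1}.
\]
Since $d_{k+1}/d_k=\q_i^2\tau^2$, we get $X_{k,k+1}=(d_{k+1}-d_k)\psi_0/\psi_1\doteq1$.

For $h=2$, it gives $\psi_0\doteq(\tau^2-1)^{-1}(\tau^2-\q)^{-1}$ and
\[
\psi_2=1+\frac{\tau^2(\q-\q^{-1})}{\tau^2-1}+\frac{\tau^4(\q-1)(\q-\q^{-1})}{(\tau^2-1)(\tau^2-\q)}=\frac{\q(\q\tau^2-1)}{\tau^2-\q}.
\]
By \eqref{entries}, the polynomial $G_1(u)=X_{k,k+1}X_{k+1,k+2}+X_{k,k+2}(u-1)$ has coefficients in $\K$. Since $x_n=\q\tau^2$,
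\[
G_1(\q^{-1}x_n)=(d_{k+2}-d_k)(d_{k+2}-1)\,\psi_0/\psi_2\doteq x_n+1 .
\]
So $G_1(u)$ is a unit multiple of $u+\q^{-1}$.

Finally put $x_1=\dots=x_n=\sigma$ and $u=\sigma\q^{-1}$, where $\sigma=\pm1$. In \eqref{chains}, only chains through all nonzero weights survive. In case (C) this shows that $G(\q^{-1})$ is a unit. In case (B), $G(\sigma\q^{-1})$ is a unit multiple of $G_1(\sigma\q^{-1})$. This is zero for $\sigma=-1$, and is a unit for $\sigma=1$ because $p\ne2$.
\end{proof}

\begin{proposition}\label{tensor}
Let $\N\in\mathcal O$, and let $\Lambda\subset\V(\N)$ be a lattice.
\begin{enumerate}
\item The map $y\otimes h(X)\mapsto h(X)\iota(y)$ is a natural bimodule isomorphism $\V(\N)\otimes_Z\B\to\V(\N\otimes V)$. In particular, $\Lambda\B^s$ is a lattice in $\V(\N\otimes V^{\otimes s})$.
\item An element $y$ lies in $\Lambda\B$ if and only if $\pi X^jy\in\Lambda$ for all $j\ge0$.
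\item The maps $\ev$, $\coev$ and $\check R^{\pm1}$, applied to adjacent copies of $V$, respect the lattices $\Lambda\B^s$.
\item If $m$ generates $\M(a)$ and $t\in V_A^{\otimes s}$, then $[m\otimes t]\in R_a\B^s$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) By Lemma~\ref{G}, $G/P$ has a pole at every $d_\eta$. So $\iota[m]$ is a cyclic vector for $X$. The right actions of $Z$ agree by the definition of $\B$.

(2) We have $\pi(y\otimes h)=y\,\mathrm{tr}(Gh)$, where $\mathrm{tr}(h)=\sum_\eta h(d_\eta)/P'(d_\eta)$ is the usual Frobenius form on $Z[X]/(P)$. So it suffices to show that $G(X)$ is invertible on $\Lambda\B$. This is clear in case (C). In case (B), the eigenvalues of $X+\q^{-1}$ are $1+\q^{-1}$ and $\q^{-1}(1+x_i^{\pm1})$. They are units, because the residue of $x_i$ is an odd power of $q$, and no such power equals $-1$.

(3) By naturality it suffices to treat the first two copies of $V$. The lattice $\Lambda\B^2$ is spanned by the elements $X_1^iX_2^j\iota\iota(y)$, with $y\in\Lambda$ and $i,j\in\Z$. Since $\ev\circ\iota=\pi$, relation \eqref{rel} shows that $\ev$ sends such an element to $\pi X^{i-j}\iota(y)\in\Lambda$.

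Similarly, $\pi X_2^j\,\coev(y)=X^{-j}\pi\,\coev(y)$ is a unit multiple of $X^{-j}\iota(y)\in\Lambda\B$. By (2), $\coev(y)\in\Lambda\B^2$.

It follows that $\check R-\check R^{-1}$ preserves $\Lambda\B^2$. By $X_2=\check RX_1\check R$, the set of $y\in\Lambda\B^2$ with $\check Ry\in\Lambda\B^2$ is then stable under $X_1^{\pm1}$ and $X_2^{\pm1}$. It contains $\iota\iota(\Lambda)$, as $v_N\otimes v_N$ is an eigenvector of $\check R$. So it is all of $\Lambda\B^2$.

(4) By Lemma~\ref{char}(2), $\pi X_s^jY_s\subset Y_{s-1}$. Apply (2) and induction on $s$.
\end{proof}

\section{Decomposition numbers of Birman-Murakami-Wenzl algebras}

We now pass from Soergel bimodules to tilting modules. Let $\Delta(\mu)$ and $T(\lambda)$ be the Weyl modules and indecomposable tilting modules for $U_\kappa=U_A/\hbar$, and put $V_\kappa=V_A/\hbar$.

For a partition $\mu$ of $r-2f$, let $C(\mu)$ be the cell module $C(f,\mu')$ of \cite[Section~4]{RS}, and let $D(\mu)$ be its quotient by the radical of the invariant form. In case (B) we take the cell module $\widetilde C(f,\mu')$ used there. The nonzero $D(\lambda)$ are the simple modules. We quote the following result.

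\begin{theorem}[{\cite[Theorems~2.15 and~4.7]{RS}; see also \cite{Hu}}]\label{RS}
The action on tensor space gives $\mathscr B_r(\varrho,q)\cong\End_{U_\kappa}(V_\kappa^{\otimes r})$. The indecomposable summands of $V_\kappa^{\otimes r}$ are the $T(\lambda)$ with $D(\lambda)\ne0$, and for these $[C(\mu):D(\lambda)]=(T(\lambda):\Delta(\mu))$.
\end{theorem}

For a lattice $\Lambda\subset\V(\N)$, let $\Phi(\Lambda)\subset\N$ be the $R$-module with weight spaces
\begin{equation}\label{Phi}
\Phi(\Lambda)_\nu=\{y\in\N_\nu\mid[y\otimes t]\in\Lambda\B^s\text{ for all }s\ge0\text{ and }t\in V_A^{\otimes s}\}.
\end{equation}
A map of lattices lifts uniquely to a morphism in $\mathcal O$. So $\Phi$ is an $R$-linear functor, by the naturality in Proposition~\ref{tensor}(1). Put $\overline\Phi(\Lambda)=\K\otimes_R\Phi(\Lambda)$, using the map $R\to R/\mathfrak z=A\subset\K$.

\begin{lemma}\label{functor}
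\begin{enumerate}
\item $\Phi(\Lambda\B)=\Phi(\Lambda)\otimes V_A$.
\item $\overline\Phi(\Lambda)$ is naturally a $U$-module.
\item If $S\in\mathcal S_Z$, then $\dim\Hom_U(\overline\Phi(S),L(\mu))\ge\alt_\mu(S)$ for all dominant $\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $\supset$ is clear. Let $y=\sum y_k\otimes v_k$ be a weight vector in $\Phi(\Lambda\B)$. Let $\{v_k^\vee\}\subset V_A$ be the basis dual to $\{v_k\}$ under $\ev$. Then $[y\otimes v_k^\vee\otimes t]\in\Lambda\B^{s+2}$. Applying $\ev$ gives $[y_k\otimes t]\in\Lambda\B^s$, by Proposition~\ref{tensor}(3). So $y_k\in\Phi(\Lambda)$.

(2) By \eqref{move}, $\Phi(\Lambda)$ is stable under the $F_i$. As $\K\subset R_{\mathfrak z}$, the module $\Phi(\Lambda)_{\mathfrak z}\otimes V$ is stable under $\Theta^{\pm1}$ and $\Pi^{\pm1}$. By (1) and functoriality it is stable under $X$, which is an endomorphism of $\Lambda\B$. So by \eqref{X} it is stable under $\Theta^{21}$. The component of $\Theta^{21}$ of degree $\alpha_i$ is $-e_i\otimes F_i$. Hence $e_i$ preserves $\Phi(\Lambda)_{\mathfrak z}$.

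(3) By Lemma~\ref{split}, it suffices to treat $S=R_{\mu+\rho}$. We claim that $\Phi(S)_{\mu-j\alpha_i}=RF_i^jm$. The inclusion $\supset$ follows from Proposition~\ref{tensor}(4) and stability under $F_i$. The reverse inclusion is the condition $s=0$ in \eqref{Phi}.

Let $\varphi$ be the functional on $\overline\Phi(S)$ that takes the coefficient of $m$. It kills the image of every $f_i$. It also kills the image of $e_i^j$ for $j=\langle\mu,\alpha_i^\vee\rangle+1$, since $e_iF_i^jm\in\mathfrak zF_i^{j-1}m$. So $\varphi$ generates a copy of $L(\mu)^*$ in the dual module. This gives a nonzero map $\overline\Phi(S)\to L(\mu)$.
\end{proof}

\begin{proposition}\label{surj}
There are a lattice $\Lambda\in\mathcal S_Z$ and a surjective ring homomorphism
\[
\mathrm{sp}:\End(\Lambda\B^r)\longrightarrow\End_{U_\kappa}(V_\kappa^{\otimes r})
\]
with the following property. If an idempotent $\phi$ has image $S$, and $\mathrm{sp}(\phi)$ has image $T$, then $(T:\Delta(\mu))=\alt_\mu(S)$ for all dominant $\mu$.
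\end{proposition}

\begin{proof}
Write $\rho=xb$ with $b\in\mathcal C$ and $x$ as short as possible. Let $M$ be the Bott-Samelson bimodule of a reduced expression of $x$, and put $\Lambda=M|_b\subset\V(\N)$. Since $\rho$ is strictly dominant, $x$ is the shortest element of $W_0xW_b$. By \eqref{hull}, $m_\rho(\Lambda)=1$, and every other $a$ with $m_a(\Lambda)\ne0$ has $\|a\|<\|\rho\|$. Such an $a$ is fixed by a reflection in $W_0$. So Weyl's character formula gives
\begin{equation}\label{total}
\alt_\mu(\Lambda\B^r)=[V^{\otimes r}:L(\mu)],\qquad\alt_0(\Lambda)=1.
\end{equation}

If a dominant weight $\mu$ occurs in $\M(a)$, then $\|a\|\ge\|\mu+\rho\|$, with equality only for $a=\mu+\rho$. Hence $0$ is the only dominant weight of $\N$, and $\N_0=Qm$, where $m$ generates $\M(\rho)$. By Proposition~\ref{tensor}(4) and functoriality, $\Phi(\Lambda)_0\cong\Lambda\cap Q[m]$. This module is reflexive of rank one, hence free.

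Together with Lemma~\ref{functor}(3), this shows that $\Hom_U(\overline\Phi(\Lambda),L(\mu))$ is zero for $\mu\ne0$ and one-dimensional for $\mu=0$. Choose a nonzero $U$-map $\varepsilon:\overline\Phi(\Lambda)\to\K$. We scale it so that the image of $\Phi(\Lambda)$ is $A$.

By Lemma~\ref{functor}(1) and the self-duality of $V$, the map
\[
\varepsilon\otimes1:\overline\Phi(\Lambda\B^r)=\overline\Phi(\Lambda)\otimes V^{\otimes r}\longrightarrow V^{\otimes r}
\]
is the largest finite-dimensional quotient. So each $\phi\in\End(\Lambda\B^r)$ induces a $U$-endomorphism of $V^{\otimes r}$. This endomorphism preserves the image of $\Phi(\Lambda\B^r)$, which is $V_A^{\otimes r}$. Let $\mathrm{sp}(\phi)$ be its reduction modulo $\hbar$. By Proposition~\ref{tensor}(3), the image of $\mathrm{sp}$ contains all $T_i$ and $E_i$. By Theorem~\ref{RS}, $\mathrm{sp}$ is surjective.

Now let $\phi$ be idempotent, with image $S$ and kernel $S'$. Both lie in $\mathcal S_Z$ by Lemma~\ref{sing}(2). The module $T$ has the same character as the largest finite-dimensional quotient of $\overline\Phi(S)$. Therefore
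\[
(T:\Delta(\mu))=\dim\Hom_U(\overline\Phi(S),L(\mu))\ge\alt_\mu(S).
\]
The same inequality holds for $S'$. By \eqref{total}, the sum of the two inequalities is an equality. So each of them is an equality.
\end{proof}

\begin{theorem}\label{main}
Let $\kappa$ be a field of characteristic $p\ge0$, let $q^2$ have finite order $e\ge2$, and let $\varrho\in\pm q^\Z$. Choose $n$ and $W$ as in Section~2. Let $\lambda$ and $\mu$ be partitions of integers in $\{r,r-2,\dots\}$, with $D(\lambda)\ne0$.
\begin{enumerate}
\item If $\mu+\rho\notin W(\lambda+\rho)$, then $[C(\mu):D(\lambda)]=0$.
\item If $\mu+\rho\in W(\lambda+\rho)$, then
\[
[C(\mu):D(\lambda)]=\sum_{u\in W_0}(-1)^{\ell(u)}\,h_{uw_\mu}(B_{w_\lambda}).
\]
\item If moreover $p\ne2$, then $[C(\mu):D(\lambda)]={}^pn_{w_\mu,w_\lambda}(1)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $1\in\End(\Lambda\B^r)$ as a sum of orthogonal primitive idempotents. A nonzero quotient of a local ring is local. So $\mathrm{sp}$ sends each of these idempotents to a primitive idempotent or to zero. By Theorem~\ref{RS} and Proposition~\ref{surj}, there is an indecomposable $S\in\mathcal S_Z$ with
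\[
(T(\lambda):\Delta(\nu))=\alt_\nu(S)\qquad\text{for all dominant $\nu$.}
\]
Take $b$ and $w$ as in Lemma~\ref{sing}(1). It remains to prove that $wb=\lambda+\rho$, for then $w=w_\lambda$.

Suppose $tw<w$ for a simple $t\in W_0$. Then $B_w$ is a summand of a bimodule $B_t\otimes M$. By $(*)$, $h_{ty}(B_w)=h_y(B_w)$ for all $y$. Hence all $\alt_\nu(S)$ vanish, which is absurd. So $w\in{}^0W$, and $wb$ lies in the closed dominant chamber.

If a simple $t\in W_0$ fixed $wb$, then $tw$ would be a longer element of $wW_b$. Hence $wb=\nu+\rho$ for a dominant $\nu$. We have $\alt_\nu(S)=1$. By \eqref{hull}, every other $\nu'$ with $\alt_{\nu'}(S)\ne0$ has $\|\nu'+\rho\|<\|\nu+\rho\|$. So $\nu$ is the highest weight $\lambda$.

This proves (1) and (2). Part (3) follows from Lemma~\ref{pcan} and \eqref{asph}.
\end{proof}

In characteristic $2$, the $2$-canonical basis of $W$ depends on the choice of a Cartan matrix. No choice makes (3) correct.

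\begin{proposition}\label{counter}
Let $p=2$, $e=3$, $\varrho=q$ and $r=4$, and let $n\ge6$ be a multiple of $3$. For every Cartan matrix of $W$, the formula of Theorem~\ref{main}(3) fails for $\lambda=(4)$ and some $\mu$.
\end{proposition}

\begin{proof}
We compare with $p=0$, $q^3=1$ and $\varrho=-q$. Both are instances of case (C), with the same $W$. We claim that
\begin{equation}\label{T4}
\ch T(4)=\ch\Delta(4)+\ch\Delta(2,2)+\begin{cases}0&\text{if $p=0$,}\\ \ch\Delta(2)&\text{if $p=2$.}\end{cases}
\end{equation}
Work over $A$, and put $[j]=(\q^j-\q^{-j})/(\q-\q^{-1})$ and $\{j\}=\q^j+\q^{-j}$.

The module $T=\Delta(2)$ is a summand of $V_A^{\otimes2}$. On $T\otimes V_A$, the eigenvalues of $X$ on the Weyl factors $\Delta(3)$ and $\Delta(2,1)$ have residue $q$, and they differ by a unit multiple of $[3]$. The eigenvalue on $\Delta(1)$ has residue $1$. Let $Y$ be the summand belonging to the residue $q$.

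Decomposition numbers with $|\lambda|=|\mu|=r$ are those of the Hecke algebra. Its blocks of weight one show that $Y$ is indecomposable, and that $\Delta(2,2)$ occurs once in $T(4)$. Thus
\[
\End(Y)=\{(g,h)\in A^2\mid g\equiv h\bmod\hbar^j\}
\]
for some $j\ge1$. If $p=0$ then $j=1$, since $X\in\End(Y)$.

The Weyl factors of $Y\otimes V_A$ linked to $(4)$ are $(4)$, $(2,2)$ and two copies of $(2)$. So they form a summand $T(4)\oplus T^{\oplus k}$. Here $k$ is the rank modulo $\hbar$ of the composition pairing between $\Hom(T,Y\otimes V_A)$ and $\Hom(Y\otimes V_A,T)$. By duality this pairing is, up to sign, the form $\omega_1gg'+\omega_2hh'$ on $\End(Y)$, where $\omega_1$ and $\omega_2$ are the quantum dimensions of $\Delta(3)$ and $\Delta(2,1)$ divided by that of $T$. Its determinant is $\hbar^{2j}\omega_1\omega_2$. Weyl's dimension formula gives
\[
\omega_1=\frac{[2n+2]\{n+3\}}{[3]\{n+2\}},\qquad\omega_1+\omega_2=[n]\{n+1\}-\frac{[2]\{n+1\}}{[2n+1]\{n+2\}}.
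\]
The second expression is a unit, so $k\ge1$. If $p=0$, both $\omega_i$ have a simple pole, and $k=2$. If $p=2$, then $[3]$ divides $\{n+3\}=(\q-\q^{-1})[n+3]$. Both $\omega_i$ then lie in $A$, and $k=1$. This proves \eqref{T4}.

Put $w=w_{(4)}$. By \cite[Proposition~4.2]{JW}, the $2$-canonical basis element is $\underline H_w+\sum_{y<w}m_y\underline H_y$, where the $\underline H_y$ are the Kazhdan-Lusztig basis elements. Each $m_y\in\mathbb N[v^{\pm1}]$ is invariant under $v\mapsto v^{-1}$, and it vanishes unless every right descent of $w$ is one of $y$. As for Bott-Samelson characters, its exponents have the parity of $\ell(w)-\ell(y)$.

The $y$ that survive in the antispherical module are therefore of the form $w_\nu$. By \eqref{hull}, $\nu$ is a partition of $4$, $2$ or $0$. Suppose that (3) held for $p=2$. Since it holds for $p=0$, \eqref{T4} would give
\[
\sum_{\nu\neq(4)} m_{w_\nu}(1)\,{}^0n_{w_\mu,w_\nu}(1)=\delta_{\mu,(2)}
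\]
for all linked $\mu$. By positivity, $m_{w_{(2)}}(1)=1$.

On the other hand, for $a=\nu+\rho$, counting hyperplanes gives
\[
\ell(w_\nu)=\sum_i\Big\lfloor\frac{a_i}3\Big\rfloor+\sum_{i<j}\Big(\Big\lfloor\frac{a_i-a_j}3\Big\rfloor+\Big\lfloor\frac{a_i+a_j}3\Big\rfloor\Big).
\]
So $\ell(w_{(4)})-\ell(w_{(2)})=4n/3-1$ is odd. Hence $m_{w_{(2)}}(1)$ is even, a contradiction.
\end{proof}

We finish with the parameters outside Theorem~\ref{main}.

\begin{remark}
\begin{enumerate}
\item Let $\varrho\notin\pm q^\Z$. By \cite{RSi}, $\mathscr B_r(\varrho,q)$ is Morita equivalent to a direct sum of Hecke algebras of symmetric groups. These are semisimple if $e=\infty$. If $e<\infty$, their decomposition numbers are given by \cite{Ar,EL}. They are also the entries with $|\lambda|=|\mu|=r$ in Theorem~\ref{main}.
\item Let $\varrho=\pm q^a$ and $e=\infty$. For $\kappa=\mathbb C$, see \cite{Xu}. If $p>0$, then $q$ is transcendental over $\mathbb F_p$. The Gram matrices of the cell modules keep their ranks under all but finitely many specializations of $q$ in $\overline{\mathbb F}_p$. For those specializations the decomposition matrix is unchanged. So it is given by Theorem~\ref{main} for any sufficiently large $e$ prime to $p$.
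\end{enumerate}
\end{remark}

\end{document}
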